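\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\I}{{\mathbf I}}
\newcommand{\J}{{\mathbf J}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\X}{{\mathbf X}}
\newcommand{\p}{{\mathbf P}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\PSL}{{\mathrm{PSL}}}
\newcommand{\Orth}{{\mathrm O}}
\newcommand{\SO}{{\mathrm{SO}}}

\DeclareMathOperator{\Ker}{Ker}
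\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Kl}{Kl}

\newcommand{\Proof}{\noindent{\bf Proof:}\quad}
\def\QED{\qed\medskip\par}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Dimensions of Codes from Quadrics]
{The Dimensions of the Codes Arising from Quadrics in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a non-degenerate quadric in $\PG(n-1,q)$, $q$ odd, let $\B$ be the incidence matrix of the points of square type versus the polar hyperplanes of the points of non-square type. For conics, Wu decomposed the column space of $\B$ in characteristic $2$ and found its dimension. We do this for every quadric in every dimension. We also find the $2$-ranks of all the other blocks of the point-hyperplane incidence matrix, which settles a conjecture of Liu and Liu. Finally, we determine the rank of $\B$ over an arbitrary field.
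\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Ff_q$ is a field with $q=p^e$ elements, where $p$ is odd. We write $\chi$ for its quadratic character, with $\chi(0)=0$, and put $\eta=\chi(-1)$, so that $q\equiv\eta\pmod 4$. Let $V$ be a vector space of dimension $n\ge3$ over $\Ff_q$ with a non-degenerate symmetric bilinear form $(\ ,\ )$, and let $Q(x)=(x,x)$. Subspaces of dimensions $1$, $2$ and $3$ are called points, lines and planes. The {\it type} of a point $x$ is $\chi(Q(x))$. This divides the point set $\cP$ of $\PG(n-1,q)$ into three classes $\cP_0$, $\cP_+$, $\cP_-$, and the set $\cP_0$ of singular points is a quadric.

Put $m=\lfloor n/2\rfloor$, and let $\varepsilon=1$, $-1$ or $0$ according as the quadric is hyperbolic, elliptic or parabolic. When $n$ is odd we scale the form so that $|\cP_+|>|\cP_-|$. Then
\[
|\cP_0|=\frac{q^{n-1}-1}{q-1}+\varepsilon q^{m-1},\qquad
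|\cP_\pm|=\begin{cases} q^m(q^m\pm1)/2, & n \text{ odd},\\ q^{m-1}(q^m-\varepsilon)/2, & n\text{ even}.\end{cases}
\]
Let $\A$ be the incidence matrix of points and hyperplanes, the hyperplane $y^\perp$ being labeled by $y$. Thus $\A(x,y)=1$ if $x\perp y$, and $\A(x,y)=0$ otherwise. The three types partition $\A$ into nine blocks $\A_{ij}$. We set $\B=\A_{+-}$, and denote by $\mathcal L$ and $\mathcal L_0$ the $\Ff_2$-null spaces of $\B$ and $\B^\top$.

For $n=3$ the quadric is a conic, with external points $\cP_+$ and internal points $\cP_-$. In this case Droms, Mellinger and Meyer \cite{dmm} used the blocks $\A_{ij}$, $i,j\in\{+,-\}$, as parity-check matrices and conjectured their $2$-ranks. The conjectures were proved for $\A_{++}$ by Sin, Wu and Xiang \cite{swx}, for $\A_{--}$ by Madison and Wu \cite{mw}, and for $\B$ by Wu \cite{wu}. The main theorem of \cite{wu} writes the column space of $\B$ as the direct sum of an explicit $q$-dimensional module and $\lfloor q/4\rfloor$ non-isomorphic simple modules for $\PSL(2,q)$. Wu \cite{wup} also found the $p$-ranks for conics.

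Less is known for $n\ge4$. The submodule lattices of the cross-characteristic permutation modules were determined for singular points by Sin and Tiep \cite{st}, and for non-singular points with $q=3$ and $n\ge6$ by Hall and Nguyen \cite{hn}. These are actions of rank $3$, whereas the rank of the action on $\cP_\pm$ grows with $q$. In characteristic zero, the spectra of orthogonality graphs on non-singular points are described in \cite{bhs} and \cite{ad}. For the coarser partition of $\cP$ into $\cP_0$ and $\cP_*=\cP_+\cup\cP_-$, the following was proposed on the basis of computations.

\begin{Conjecture}[Liu and Liu {\cite[Conjecture 1.7]{ll}}]\label{conj}
Over $\Ff_2$,
\begin{itemize}
\item[(i)] $\A_{00}$ is invertible;
\item[(ii)] $\A_{**}$ has nullity $0$ for even $n$ and nullity $1$ for odd $n$;
\item[(iii)] $\A_{*0}$ has rank $q^{n-2}+q^{n-4}+\dots+q$ if $\varepsilon=0$, rank $q^{n-2}+q^{n-4}+\dots+q^2$ if $\varepsilon=-1$, and rank $q^{n-2}+q^{n-4}$ if $\varepsilon=1$.
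\end{itemize}
\end{Conjecture}

The case $n=3$ is proved in \cite{ll}, and the diagonal blocks for $n=4$ are treated in \cite{ly}.

In this article we extend Wu's decomposition to all quadrics (Theorem~\ref{main}) and find the $2$-ranks of all nine blocks. We write $[S]=1$ if the statement $S$ is true, and $[S]=0$ otherwise. For $\B$ the answer is as follows.

\begin{Theorem}\label{rank2}
The $2$-rank of $\B$ is $\lfloor q/4\rfloor\,\mu+r$. Here, if $q\equiv1\pmod4$,
\[
\mu=\frac{q^{n-1}+(-1)^n}{q+1}-\varepsilon q^{m-1},\qquad
r=\begin{cases}\dfrac{q^n-q}{q^2-1},& n\text{ odd},\\[8pt] \dfrac{q^n-1}{q^2-1}-[\varepsilon=1,\ m\text{ odd}],& n\text{ even},\end{cases}
\]
and if $q\equiv3\pmod4$,
\[
\mu=\frac{q^{n-1}-1}{q-1}+\varepsilon q^{m-1},\qquad
r=\frac{q^{n-1}+(-1)^n}{q+1}-\varepsilon q^{m-1}+[\varepsilon\ne-1].
\]
Hence $\dim\mathcal L=|\cP_-|-\lfloor q/4\rfloor\mu-r$ and $\dim\mathcal L_0=|\cP_+|-\lfloor q/4\rfloor\mu-r$.
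\end{Theorem}

Conjecture~\ref{conj} turns out to be true except for its last clause, which fails for every even $n\ge8$. Corollary~\ref{others} gives the correct value.

We then remove the restriction on the characteristic. Put
\begin{equation}\label{defb}
b=\begin{cases}\dfrac{q^{n-1}-1}{q^2-1},& n\text{ odd},\\[8pt] \dfrac{q^{n-1}-q}{q^2-1}+\varepsilon q^{m-1}+[\varepsilon=-1],& n\text{ even}.\end{cases}
\end{equation}
For a non-degenerate line, form the matrix $\big(\chi((x,y))\big)$, where $x$ and $y$ run over vectors representing its points of types $+$ and $-$, respectively. Given a field $F$, let $\sigma_1$ and $\sigma_{-1}$ be the ranks of this matrix over $F$ for a hyperbolic and an elliptic line. Let $\delta=0$ if the all-one vector lies in the row space over $F$ of $\big(\chi(c+c')\big)_{\chi(c)=1,\,\chi(c')=-1}$, and let $\delta=1$ otherwise.

\begin{Theorem}\label{rankl}
Let $F$ be a field of characteristic $\ell\neq2$, where $\ell=0$ is allowed.
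\begin{itemize}
\item[(i)] If $\ell=p$ and $n\ge4$, then
\[
\rank_F\B=\binom{p+n-2}{n-1}^e-\left[\binom{-n/2}{(p-1)/2}^e\equiv-1\pmod p\right].
\]
\item[(ii)] If $\ell\ne p$ and $n$ is even, then
\[
\rank_F\B=\lfloor q/4\rfloor\,\mu+\frac{q^n-1}{q^2-1}-\Delta .
\]
Here $\Delta=b-1$ if $q\equiv3\pmod 4$ and $\ell\mid q+1$. In all other cases $\Delta=1$ if $\ell$ divides the numerator of $(q^{m-1}-\varepsilon\eta)/(q-\eta)$ in lowest terms, and $\Delta=0$ if it does not.
\item[(iii)] If $\ell\ne p$ and $n$ is odd, then
\[
\rank_F\B=b\left(\sigma_1+(q-1)\left\lceil\frac{\sigma_1+\sigma_{-1}}2\right\rceil\right)+\delta .
\]
\end{itemize}
\end{Theorem}

In the one remaining case, $\ell=p$ and $n=3$, the rank is $\binom{p+1}2^e-q$ by \cite[Theorem 1.3]{wup}. Part (iii) is not a closed formula, since it involves two matrices of orders $(q\mp1)/2$. These matrices do not depend on $n$, and for $\ell\nmid q^2-1$ their ranks count the non-vanishing of differences of Jacobi sums (Proposition~\ref{jacobi}). We do not determine the Smith normal form of $\B$ or the minimum distances of the codes.

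Our proof does not use the block idempotents on which \cite{swx,mw,wu} rely, and so it also gives a new proof of the planar $2$-rank formulas. It combines two standard devices. The first is the Brauer homomorphism: in characteristic $2$, a product of invariant matrices can be computed on the fixed points of an involution. This reduces matrix identities to lines and planes. The second is the decomposition of a module under the characters of a unipotent radical, which splits $\A$ into matrices of order about $q$. The matrix $\D$ below generalizes one introduced in \cite{wu}, and the idea of taking a power of a diagonal block as a projection comes from \cite{swx}.

Section 2 collects the geometry that we need. In Section 3 we construct the simple summands, and in Section 4 we compute dimensions. Section 5 contains the main theorem and the $2$-ranks. Theorem~\ref{rankl} is proved in Section 6.

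\section{Geometric Results}

Let $G=\Orth(V)$, and let $\Omega$ be the intersection of the kernels of the determinant and the spinor norm. Then $|G/\Omega|=4$. For $n=3$ we have $\Omega\cong\PSL(2,q)$, and $\Omega$ is transitive on the points of each type. See \cite{taylor} for these and other standard facts. We use the same letter for a point and a vector spanning it, and write $\cP(Y)$, $\cP_i(Y)$ for the sets of points in a subspace $Y$.

By Witt's theorem, two ordered pairs of distinct points are in the same $G$-orbit if and only if they are represented by vectors with the same Gram matrix. For non-singular $x\ne y$, the orbit is therefore determined by the two types and $(x,y)^2/Q(x)Q(y)$. If one of the points is singular, it is determined by the types and by whether $x\perp y$.

\subsection{Odd and even lines}
Put $k=\lfloor q/4\rfloor$ and $h=(q-\eta)/2$. A hyperbolic line has $(q-1)/2$ points of each non-zero type, and an elliptic line has $(q+1)/2$. One of these two numbers is $2k+1$, and the other is the even number $h$.

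\begin{Definition}
A non-degenerate line is {\rm odd} or {\rm even} according as it has $2k+1$ or $h$ points of type $+$. We let $\D$ be the $\cP_+\times\cP_-$ matrix with $\D(x,y)=1$ if the line through $x$ and $y$ is odd, and $\D(x,y)=0$ otherwise.
\end{Definition}

\begin{Lemma}\label{lines}
\begin{itemize}
\item[(i)] A non-degenerate line is odd if and only if its discriminant is a non-square. The map $\perp$ on the points of the line interchanges the types $+$ and $-$ if the line is odd, and preserves them if it is even.
\item[(ii)] If $L$ is a non-degenerate line, then $\SO(L)/\{\pm1\}$ is cyclic and acts regularly on $\cP_+(L)$ and on $\cP_-(L)$. The reflections of $L$ invert this group.
\item[(iii)] Points of types $+$ and $-$ span a non-degenerate line. Every non-singular point lies on an odd line and on an even line.
\end{itemize}
\end{Lemma}

\Proof A line is hyperbolic exactly when its discriminant is $-1$ modulo squares, and the discriminant is $Q(x)Q(y)$ for an orthogonal basis $x,y$. This gives (i). Part (ii) is standard. For (iii), the non-singular points of a degenerate line all have the same type, and if $x$ is non-singular then $x^\perp$ contains points of both non-zero types. \QED

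\subsection{Weight spaces}
Write $V=H\perp U$ with $H$ a hyperbolic line and $\dim U=d$. Choose coordinates $(s,u,t)$, with $u\in U$, in which $Q(s,u,t)=Q(u)-2st$. The points of $V$ are
\[
\Z=(0,0,1),\qquad \p(u,c)=\big(1,u,\tfrac12(Q(u)-c)\big),\qquad \R(u,t)=(0,u,t)\quad(u\neq0).
\]
They satisfy
\begin{equation}\label{inner}
\begin{gathered}
(\p(u,c),\p(u',c'))=\tfrac12\big(c+c'-Q(u-u')\big),\\
(\p(u,c),\R(v,t))=(u,v)-t,\qquad (\R(v,t),\R(v',t'))=(v,v').
\end{gathered}
\end{equation}
In particular $Q(\p(u,c))=c$. For $w\in U$, the Eichler transformation
\[
e_w:(s,u,t)\mapsto\big(s,\ u+sw,\ t+(u,w)+\tfrac12sQ(w)\big)
\]
fixes $\Z$, sends $\p(u,c)$ to $\p(u+w,c)$, and sends $\R(u,t)$ to $\R(u,t+(u,w))$. These isometries form a $p$-subgroup $\mathcal U\cong U$ of $\Omega$.

Let $F$ be an algebraically closed field of characteristic other than $p$, and fix a non-trivial additive character $\psi:\Ff_q\to F^*$. We regard column vectors as functions on points. Then $F^{\cP}$ is the direct sum, over $v\in U$, of the {\it weight spaces}
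\[
\Gamma_v=\{f\in F^{\cP}\mid f(e_wx)=\psi((v,w))f(x)\text{ for all }w\in U,\ x\in\cP\}.
\]
Every $G$-invariant matrix preserves each $\Gamma_v$.

\begin{Lemma}\label{weights}
Restriction identifies $\Gamma_0$ with $F^{\cP(H)}\oplus F^{\cP(U)}$. If $v\ne0$, then $\Gamma_v$ consists of the functions of the form
\[
f(\p(u,c))=\psi((u,v))f(c),\qquad f(\R(v,t))=\psi(t)f(\infty),
\]
that vanish at all other points, where $f(c)$ for $c\in\Ff_q$ and $f(\infty)$ are arbitrary. The coordinate $c$ has type $\chi(c)$, and the coordinate $\infty$ has the type of $v$.
\end{Lemma}

\Proof The set $\cP(H)\cup\cP(U)$ meets each $\mathcal U$-orbit once. An orbit supports a non-zero element of $\Gamma_v$ exactly when its stabilizer lies in the kernel of $e_w\mapsto\psi((v,w))$. The stabilizers of $\p(0,c)$, $\R(u,0)$ and $\Z$ correspond to $0$, $u^\perp$ and $U$. \QED

We shall apply this repeatedly. Write $V=H_1\perp\dots\perp H_\nu\perp V_0$, with each $H_j$ hyperbolic and $V_0$ anisotropic, and let $U_j=H_{j+1}\perp\dots\perp H_\nu\perp V_0$. The space $V_0$ is zero, an elliptic line, or a point of type $+$ according as $\varepsilon=1$, $-1$ or $0$.

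Let $a_\pm$ be the sum over $1\le j\le\nu$ of the number of vectors of type $\pm$ in $U_j$, and put $a=a_++a_-$. The form $Q$ has $q^{d-1}+\varepsilon(q-1)q^{d/2-1}$ zeros on $U_j$, where $d=n-2j$. The sum of these numbers is the integer $b$ of (\ref{defb}). Summing geometric series, we also find
\begin{equation}\label{ab}
\begin{gathered}
a+b=\sum_{j=1}^\nu q^{n-2j},\qquad a+2b=|\cP_0|,\qquad a_+-a_-=(q^m-1)[\varepsilon=0],\\
a=\frac{q^{n-1}+(-1)^n}{q+1}-\varepsilon q^{m-1}-2[\varepsilon=-1].
\end{gathered}
\end{equation}
Let $\lambda$ be the number of odd lines in the list consisting of $b$ copies of $H$ together with $V_0$. Thus $\lambda=b$ if $\eta=-1$, and $\lambda=[\varepsilon=-1]$ if $\eta=1$. In both cases
\begin{equation}\label{mu}
\mu=a+2\lambda .
\end{equation}

\section{Invariant Matrices and Intersection Parity}

In Sections 3--5, $F$ is an algebraic closure of $\Ff_2$. We write $\I$ for an identity matrix, $\J$ for an all-one matrix and $\one$ for an all-one vector. A block of a matrix indexed by $\cP$ is padded with zeros when convenient. The scaling of the form plays no part in this section, so the types $+$ and $-$ may be interchanged.

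\begin{Definition}
A matrix $\T$ over $F$ indexed by $\cP\times\cP$ is {\rm admissible} if it is $G$-invariant and $\T(x,y)=0$ whenever $x\perp y$.
\end{Definition}

The matrix $\W=\A+\J$ and its blocks are admissible. For a non-degenerate subspace $Y$, let $\T|_Y$ be the submatrix indexed by $\cP(Y)$, and let $\tau_Y$ be the isometry which is $1$ on $Y$ and $-1$ on $Y^\perp$.

\begin{Lemma}\label{brauer}
Let $\T$ and $\T'$ be admissible, and let $Y$ be non-degenerate.
\begin{itemize}
\item[(i)] If $f\in F^{\cP}$ is $\tau_Y$-invariant, then $(\T f)|_Y=\T|_Y\,f|_Y$.
\item[(ii)] $(\T\T')|_Y=\T|_Y\,\T'|_Y$.
\item[(iii)] If $x$ is non-singular and $x\perp y$, then $(\T\T')(x,y)=0$.
\end{itemize}
\end{Lemma}

\Proof Let $x\in\cP(Y)$. In $\sum_y\T(x,y)f(y)$, the points moved by $\tau_Y$ cancel in pairs. The fixed points lie in $Y$ or in $Y^\perp$, and those in $Y^\perp$ contribute zero. This proves (i). For (ii), apply (i) to the columns of $\T'$ indexed by $\cP(Y)$. For (iii), apply (i) with $Y=\langle x\rangle$ to column $y$ of $\T'$; the result is $\T(x,x)\T'(x,y)=0$. \QED

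Put $\X=\W_{++}$ and $\C=\W_{+-}=\B+\J$. Taking $f=\one$ and $Y$ a point in Lemma~\ref{brauer}(i), we get
\begin{equation}\label{ones}
\X\one=\one,\qquad \W_{**}\one=\one .
\end{equation}
Let $\Pi$ denote the permutation matrix of $\perp$ on a line. By Lemma~\ref{lines}(i), the restrictions to non-degenerate lines are
\begin{equation}\label{online}
\begin{array}{llll}
\text{odd line:}& \X=\J,& \C=\J+\Pi,& \J^2=\J;\\
\text{even line:}& \X=\J+\Pi,& \C=\J,& \X^2=\I.
\end{array}
\end{equation}

By Lemma~\ref{brauer}(iii), the admissible $\cP_+\times\cP_+$ matrices form an algebra $\cE$. Its elements are symmetric, by the description of the orbits in Section 2. Let $\T_0\in\cE$ have entry $1$ at the pairs of distinct points spanning a degenerate line, and $0$ elsewhere. These pairs form at most one orbit. Hence an element of $\cE$ that vanishes on one odd line and on one even line is a multiple of $\T_0$.

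\begin{Lemma}\label{tangent}
$\X\T_0=\T_0$.
\end{Lemma}

\Proof By Lemma~\ref{brauer}(ii), $\X\T_0$ vanishes on non-degenerate lines. So we need only compute its entry at a pair $(x,y)$ with $\T_0(x,y)=1$, and we may do so in a non-degenerate plane containing $x$ and $y$. There $y$ lies on two tangent lines, each with $q-1$ further points of type $+$. The entry counts those among them that are not perpendicular to $x$.

On the tangent through $x$, all $q-1$ points are counted. The other tangent meets $x^\perp$ in one point. This point is not $y$. Nor is it singular, since $y$ is the only point perpendicular to both points of tangency. So the entry is $(q-1)+(q-2)=1$. \QED

Choose $N\ge1$ such that $\X^N$ is idempotent, and put $\pi=\I+\X^N$. This is the projection onto the generalized kernel of $\X$. Define $\pi'$ from $\W_{--}$ in the same way. By (\ref{ones}), (\ref{online}) and Lemma~\ref{tangent}, the matrix $\pi$ restricts to $\I+\J$ on odd lines and to $0$ on even lines, and
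\[
\pi\one=0,\qquad \pi\T_0=0 .
\]

\begin{Proposition}\label{split}
\begin{itemize}
\item[(i)] $\Ima\pi=\Ker\X$ and $\End_G(\Ima\pi)=\pi\cE\pi\cong F^k$. Each primitive idempotent of this algebra restricts to a matrix of rank $2$ on an odd line.
\item[(ii)] $\pi\B=\B\pi'$ and $(\I+\pi)\B=\D$. Moreover, $\B$ maps $\Ima\pi'$ isomorphically onto $\Ima\pi$.
\end{itemize}
\end{Proposition}

\Proof (i) The perpendicular pairs in $\cP_+$ form one orbit, so $\End_G(F^{\cP_+})=\cE\oplus F\J$. As $\pi\J=0$, we get $\End_G(\Ima\pi)=\pi\cE\pi$.

Let $L$ be an odd line. An element of $\pi\cE\pi$ vanishes on even lines. If it also vanishes on $L$, it is a multiple of $\T_0$, and hence zero because $\pi\T_0=0$. So restriction to $L$ is injective on $\pi\cE\pi$. In particular $\X\pi=0$, since $\J(\I+\J)=0$ on $L$. This gives $\Ima\pi=\Ker\X$.

No two points of $\cP_+(L)$ are perpendicular, so by Witt's theorem every $\Orth(L)$-invariant matrix on $\cP_+(L)$ extends to an element of $\cE$. By Lemma~\ref{lines}(ii), these matrices are the symmetric circulants of order $2k+1$. They form an algebra isomorphic to $F^{k+1}$, whose primitive idempotents are $\J$ and $k$ matrices of rank $2$. Restriction identifies $\pi\cE\pi$ with the span of the latter.

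(ii) By Lemma~\ref{lines}(iii), an admissible $\cP_+\times\cP_-$ matrix is determined by its restrictions to non-degenerate lines. From (\ref{online}) we read off $\pi\C=\C\pi'$ and $(\I+\pi)\C=\D+\J$. Since $\pi\J=\J\pi'=0$, the two identities for $\B$ follow.

The element $\pi\C\C^\top\pi$ of $\pi\cE\pi$ restricts to $\I+\J$ on $L$, so it equals $\pi$. Likewise $\pi'\C^\top\C\pi'=\pi'$. Thus $\C$ and $\C^\top$ induce inverse maps between $\Ima\pi'$ and $\Ima\pi$, and $\B$ agrees with $\C$ on $\Ima\pi'$. \QED

Let $\pi_1,\dots,\pi_k$ be the primitive idempotents of $\pi\cE\pi$, and put $M_s=\Ima\pi_s$.

\begin{Proposition}\label{simple}
The modules $M_1,\dots,M_k$ are simple and pairwise non-isomorphic, both for $G$ and for $\Omega$.
\end{Proposition}

\Proof By Proposition~\ref{split}, $\End_G(M_s)=F$, and $\Hom_G(M_s,M_t)=0$ for $s\ne t$. Since $\pi_s$ is symmetric, $M_s$ is self-dual.

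By a theorem of Wonenburger \cite{won}, every element of $\Orth(V)$ is a product of two involutions of $\Orth(V)$, and so is conjugate to its inverse. Comparing Brauer characters, we see that every simple $FG$-module is self-dual. A simple submodule $S$ of $M_s$ is therefore also a quotient of $M_s$. The composite $M_s\to S\to M_s$ is a non-zero scalar, so $M_s=S$.

The $2$-group $G/\Omega$ has a non-zero fixed vector in each of its non-zero modules over $F$. Hence $\Hom_\Omega(M_s,M_t)=0$ for $s\ne t$. By Clifford's theorem $M_s$ is semisimple for $\Omega$, so it remains to prove that $\End_\Omega(M_s)=F$. We view this space as the set of $\Omega$-invariant matrices $\T$ with $\T=\pi_s\T\pi_s$.

Choose $x,y$ on an odd line $L$ with $\pi_s(x,y)\ne0$. The stabilizer of $x$ and $y$ contains a reflection in a point of $L^\perp$. It also contains $-\tau_L$, which has determinant $1$ and, by Lemma~\ref{lines}(i), non-square spinor norm. So this stabilizer maps onto $G/\Omega$, and the functional $\T\mapsto\T(x,y)$ on $\End_\Omega(M_s)$ is $G$-invariant. Its kernel is a $G/\Omega$-module that does not contain $\pi_s$, and thus has no non-zero fixed vector. The kernel is therefore zero. \QED

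\section{Linear Maps and Their Matrices}

We now describe the action of admissible matrices on the weight spaces of Lemma~\ref{weights}.

\begin{Lemma}\label{action}
Let $\T$ be admissible.
\begin{itemize}
\item[(i)] On $\Gamma_0$, the matrix $\T$ acts as $\T|_H\oplus\T|_U$.
\item[(ii)] If $v$ is non-singular and $Y=H\perp\langle v\rangle$, then $\T$ acts on $\Gamma_v$ as $\T|_Y$ acts on the weight space $\Gamma_v$ of the plane $Y$.
\item[(iii)] If $v\ne0$ is singular, then $\T$ acts on $\Gamma_v$ as $\T|_H$, where the coordinates $c$ and $\infty$ correspond to the points $\p(0,c)$ and $\Z$.
\end{itemize}
\end{Lemma}

\Proof The elements of $\Gamma_0$ are invariant under $\tau_H$ and $\tau_U$, and in (ii) the elements of $\Gamma_v$ are invariant under $\tau_Y$. So (i) and (ii) follow from Lemma~\ref{brauer}(i).

In (iii), the $(c,c')$-entry of the action is
\[
\sum_{u\in U}\T(\p(0,c),\p(u,c'))\,\psi((u,v)).
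\]
The terms with $u\ne0$ and $(u,v)=0$ cancel in pairs $\pm u$. For $(u,v)\ne0$, formula (\ref{inner}) shows that $\T(\p(0,c),\p(u,c'))=g(Q(u))$ for a function $g$ on $\Ff_q$ satisfying $g(c+c'+t)=g(c+c'-t)$ and $g(c+c')=0$. The values of $g$ thus sum to zero. If $(u,v)\ne0$, then $Q$ takes each value once on the coset $u+\langle v\rangle$, so this coset contributes nothing. Only the term $u=0$ remains.

By (\ref{inner}) and Witt's theorem, the $(c,\infty)$-entry is $\T(\p(0,c),\Z)\sum_{t\ne0}\psi(t)$, and the $(\infty,c)$-entry is $\T(\Z,\p(0,c))\sum_{(u,v)\ne0}\psi((u,v))$. Both sums equal $1$ in $F$. The $(\infty,\infty)$-entry is $0$, since the points $\R(v,t)$ are mutually perpendicular. \QED

Each block of $\J$ annihilates $\Gamma_v$ for $v\ne0$. It acts on $\Gamma_0$ as the corresponding block of the all-one matrix, because the $\mathcal U$-orbits have odd length. Applying Lemma~\ref{action} to $V,U_1,\dots,U_{\nu-1}$ in turn, we obtain the following.

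\begin{Proposition}\label{decomp}
The space $F^{\cP}$ is a direct sum, compatible with types, of the following spaces. Each admissible matrix acts on them through its restrictions.
\begin{itemize}
\item[(a)] Weight spaces $\Gamma_v$, $v\ne0$, of planes $H\perp\langle v\rangle$. There are $a_+$ of them with $v$ of type $+$, and $a_-$ with $v$ of type $-$.
\item[(b)] $b-\nu$ copies of $F^{\cP(H)}$.
\item[(c)] The space $\Gamma_*=F^{\cP(H_1)}\oplus\dots\oplus F^{\cP(H_\nu)}\oplus F^{\cP(V_0)}$.
\end{itemize}
The matrix $\J$ acts as zero on {\rm(a)} and {\rm(b)}, and as the all-one matrix on $\Gamma_*$.
\end{Proposition}

\begin{Lemma}\label{plane}
Let $V=H\perp\langle v\rangle$, where $v$ has type $i=\pm$. On $\Gamma_v$, each of $\pi_1,\dots,\pi_k$, $\D$ and $\W_{i0}$ has rank $1$, and $\W_{-i,0}$ is zero.
\end{Lemma}

\Proof Here $\cP_i$ and $\cP_{-i}$ are the sets of external and internal points of a conic. The isometries $(s,u,t)\mapsto(cs,u,t/c)$ permute the $q-1$ spaces $\Gamma_{cv}$, $c\ne0$, transitively. So a $G$-invariant matrix has the same rank $\rho$ on all of them. If $\rho=0$, its image is fixed pointwise by $\mathcal U$, and hence by the conjugates of $\mathcal U$, which generate $\Omega$. Its columns are then constant on each type.

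As $\pi\one=0$, the module $M_s$ contains no non-zero constant, and so $\rho\ge1$ for $\pi_s$. The irreducible complex characters of $\PSL(2,q)$ have degree at most $q+1$. Therefore $(q-1)\rho\le\dim M_s\le q+1$. Since $k\ge1$ implies $q\ge5$, we get $\rho=1$.

On $\Gamma_v$ the matrices $\W$ and $\A$ agree. We have $\A_{-i,0}=0$, while the columns of $\A_{i0}$ are not constant. The part of $\Gamma_v$ of type $0$ has dimension $1$, so $\A_{i0}$ has rank $1$ on $\Gamma_v$.

The spaces $\Gamma_v$ and $\Gamma_{-v}$ are dual, so $\D$ and $\D^\top$ have the same $\rho$. We may thus assume that the rows of $\D$ are external points. By Lemma~\ref{lines}(iii), the columns of $\D$ are not constant, and $\rho\ge1$.

For the upper bound, fix a vector in each point, and let $\kappa:\Ff_q^*\to\Ff_2$ be the non-trivial homomorphism. Let $x$ be external, with $x^\perp=\langle z_1,z_2\rangle$ and $z_1,z_2$ singular, and let $y$ be internal. The projection of $y$ onto $x^\perp$ has $Q$-value $2(y,z_1)(y,z_2)/(z_1,z_2)$. By Lemma~\ref{lines}(i),
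\[
\D(x,y)=\kappa\big(2Q(x)(z_1,z_2)\big)+\kappa((y,z_1))+\kappa((y,z_2)).
\]
If the values of $f$ on the internal points sum to zero, it follows that $\D f=\A_{i0}f'$, where $f'(z)=\sum_y\kappa((y,z))f(y)$. Hence $\D\Gamma_v\subseteq\Gamma_v\cap\Ima\A_{i0}=\A_{i0}\Gamma_v$, and $\rho=1$. \QED

\begin{Lemma}\label{plusJ}
Suppose that a matrix $\T$ over $F$ consists of $j$ all-one diagonal blocks, together with possibly some zero rows and zero columns. Then $\rank(\T+\J)$ is $j+1$ if both zero rows and zero columns occur, $j$ if just one kind occurs, and $j-[j\text{ odd}]$ if neither occurs.
\end{Lemma}

\Proof After deleting repeated rows and columns, $\T+\J$ is the matrix $\I+\J$ of order $j$, bordered by an all-one row, an all-one column, both, or neither. The ranks are now immediate. \QED

\begin{Proposition}\label{dims}
We have $\dim M_s=\mu$ for each $s$, and $\rank\D=r$. If $\eta=-1$ or $\varepsilon=-1$, then $\rank\D=\rank(\D+\J)+1$.
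\end{Proposition}

\Proof The restriction of $\pi_s$ to a non-degenerate plane is one of the idempotents $\pi_t$ of that plane, as one sees by restricting further to an odd line. So $\pi_s$ has rank $1$ on each summand of type (a) in Proposition~\ref{decomp}. It has rank $2$ on an odd line and is zero on an even line or a point. Hence $\dim M_s=a+2\lambda=\mu$.

The matrix $\E=\D+\J=(\I+\pi)\C$ is admissible. It has rank $1$ on each summand of type (a). It restricts to $\J$ on an even line and to $0$ on an odd line. Therefore
\[
\rank\E=a+b+[\varepsilon=-1]-\lambda .
\]
The matrices $\D$ and $\E$ differ only on $\Gamma_*$, where Lemma~\ref{plusJ} applies. If $\eta=-1$ or $\varepsilon=-1$, one of $H_1,\dots,H_\nu,V_0$ is an odd line. It gives zero rows and zero columns, so $\rank\D=\rank\E+1$. If $\eta=1$ and $\varepsilon=0$, then $V_0$ gives a zero row only, and $\rank\D=\rank\E$. If $\eta=\varepsilon=1$, then $\rank\D=\rank\E-[m\text{ odd}]$. In every case (\ref{ab}) gives $\rank\D=r$. \QED

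\section{Statement and Proof of Main Theorem}

We identify each matrix with the $FG$-homomorphism that it defines, so that $\Ima\B$ is the column space of $\B$ over $F$.

\begin{Theorem}\label{main}
Let $n\ge3$ and $k=\lfloor q/4\rfloor$, and let $\mu$ and $r$ be as in Theorem~\ref{rank2}. There are $FG$-submodules $M_1,\dots,M_k$ of $F^{\cP_+}$, each of dimension $\mu$, which are simple and pairwise non-isomorphic as $F\Omega$-modules and have the following properties.
\begin{itemize}
\item[(i)] $\Ima\B=\Ima\D\oplus M_1\oplus\dots\oplus M_k$, and $\dim\Ima\D=r$.
\item[(ii)] If $q\equiv3\pmod4$ or $\varepsilon=-1$, then $\Ima\D=\langle\one\rangle\oplus\Ima(\D+\J)$.
\item[(iii)] For $i=\pm$, the module $\Ker\A_{ii}$ is isomorphic to $M_1\oplus\dots\oplus M_k$ if $|\cP_i|$ is even, and to $\langle\one\rangle\oplus M_1\oplus\dots\oplus M_k$ if $|\cP_i|$ is odd.
\end{itemize}
\end{Theorem}

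\Proof Take $M_s=\Ima\pi_s$. The statements on simplicity and dimension are Propositions~\ref{simple} and~\ref{dims}. Since $\pi\B=\B\pi'$, the space $\Ima\B$ is stable under $\pi$. So, by Proposition~\ref{split}(ii),
\[
\Ima\B=\Ima((\I+\pi)\B)\oplus\Ima(\pi\B)=\Ima\D\oplus\Ima\pi .
\]
This is (i). For (ii), note that $\Ima\D\subseteq\langle\one\rangle+\Ima(\D+\J)$, and compare dimensions using Proposition~\ref{dims}.

The matrix $\A_{++}=\X+\J$ commutes with $\pi$ and vanishes on $\Ima\pi$. On $\Ker\pi$ the map $\X$ is invertible and fixes $\one$. So if $f\in\Ker\pi$ and $\X f=\J f$, then $f$ is constant. Also $\A_{++}\one=(1+|\cP_+|)\one$. This proves (iii) for $i=+$. The same argument applies to $i=-$, and $\Ima\pi'\cong\Ima\pi$. \QED

Theorem~\ref{rank2} follows by taking dimensions in (i). For $n=3$ we have $\mu=q-\eta$ and $r=q$. Parts (i) and (ii) are then Theorem 6.1 of \cite{wu}, and (iii) gives the dimensions found in \cite{swx} and \cite{mw}.

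\begin{Corollary}\label{others}
Over $\Ff_2$ the following hold.
\begin{itemize}
\item[(i)] $\A_{ii}$ has nullity $\lfloor q/4\rfloor\mu+[\,|\cP_i|\text{ odd}\,]$ for $i=\pm$.
\item[(ii)] If $n$ is even, then $\rank\A_{\pm0}=\frac12|\cP_0|-[\varepsilon=1,\ m\text{ odd}]$. If $n$ is odd, then
\[
\rank\A_{+0}=\tfrac12(|\cP_0|+q^m-1),\qquad \rank\A_{-0}=\tfrac12(|\cP_0|-q^m+1)-[m\text{ odd}].
\]
\item[(iii)] $\A_{00}$ is invertible, $\A_{**}$ has nullity $[n\text{ odd}]$, and
\[
\rank\A_{*0}=q^{n-2}+q^{n-4}+\dots+q^{n-2\nu}-[\varepsilon=1,\ m\text{ odd}],
\]
where $\nu$ is the Witt index of $V$.
\end{itemize}
Thus Conjecture~\ref{conj} holds, except that its formula for $\rank\A_{*0}$ in the hyperbolic case is correct only for $n=4$ and $n=6$.
\end{Corollary}

\Proof Part (i) follows from Theorem~\ref{main}(iii).

The restriction of $\W_{i0}$ to a hyperbolic line is $\J$. By Proposition~\ref{decomp} and Lemma~\ref{plane}, we get $\rank\W_{i0}=a_i+b$ and $\rank\W_{*0}=a+b$. On $\Gamma_*$ these matrices have $\nu$ all-one blocks and no zero columns, and their zero rows come from $V_0$. By Lemma~\ref{plusJ}, adding $\J$ lowers the rank by $1$ if $\nu$ is odd and there are no zero rows, and leaves it unchanged otherwise. Now (\ref{ab}) gives (ii) and the rank of $\A_{*0}$.

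In a plane $\A_{00}=\I$, so $\W_{00}$ is the identity on the summands of type (a). On a hyperbolic line it interchanges the two singular points. Hence $\W_{00}$ is invertible. On $\Gamma_*$, the matrix $\A_{00}$ is the sum of $\J$ and the matrix of an involution on $2\nu$ points, so its square is $\I$. Hence $\A_{00}$ is invertible too.

Counting points in hyperplanes and their intersections gives $\A^2=\I+n\J$ and $\J^2=n\J$, and so $\W^2=\I$. By Jacobi's formula for complementary minors, $\W_{**}$ is invertible because $\W_{00}$ is. By (\ref{ones}), $\A_{**}=\W_{**}+\J$ has nullity $1$ if $|\cP_*|$ is odd and nullity $0$ otherwise. Finally, $|\cP_*|\equiv n\pmod2$. \QED

\section{Ranks in Other Characteristics}

\subsection{The defining characteristic}
We use the polynomial method of \cite{bm} and \cite{wup}.

\medskip
\noindent{\bf Proof of Theorem~\ref{rankl}(i):} We may take $F=\Ff_q$ and $Q=\sum d_ix_i^2$. Then
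\[
\A(x,y)=1-(x,y)^{q-1}=1-\sum_{|\alpha|=q-1}c_\alpha x^\alpha y^\alpha,\qquad c_\alpha=\binom{q-1}{\alpha}d^\alpha .
\]
By Lucas's theorem, $c_\alpha\ne0$ if and only if $\alpha=\sum_{j<e}p^j\alpha^{(j)}$ with $|\alpha^{(j)}|=p-1$ for all $j$. There are $N=\binom{p+n-2}{n-1}^e$ such $\alpha$. Let $S$ be the span of the corresponding monomials. It contains
\[
g=Q^{(q-1)/2}=\prod_{j<e}\big(Q^{(p-1)/2}\big)^{p^j}.
\]

Suppose that $c+f$ vanishes on $\cP_+$, where $c\in F$ and $f\in S$. We claim that $f=-cg$. Since $n\ge4$, every point lies in a plane isometric to $H\perp\langle v\rangle$ with $v$ of type $+$. Each tangent line in this plane has one singular point $z$ and $q$ points of type $+$. A form of degree $q-1$ sums to zero over the points of a line, so $f(z)=qc=0$. Thus the form $f+cg$ vanishes at all points of the $q+1$ tangent lines. It is then divisible by their $q+1$ equations, and so it vanishes on the plane. Hence $f+cg$ vanishes on $V$. As its degree is less than $q$, the claim follows.

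Consequently, the evaluations at the points of $\cP_+$ span the annihilator of $1-g$ in $(F\oplus S)^*$. In the same way, those at $\cP_-$ span the annihilator of $1+g$. The rank of $\B$ is the rank of the pairing between these two hyperplanes given by the non-degenerate form $\mathrm{diag}(1,(-c_\alpha))$. This rank is $N-1$ if $1-g$ and $1+g$ are orthogonal under the inverse form, and is $N$ otherwise.

Write $g=\sum g_\alpha x^\alpha$ and $t=(p-1)/2$. The inner product in question is $1+\sum g_\alpha^2/c_\alpha$. By Lucas's theorem, $\sum g_\alpha^2/c_\alpha$ is the $e$-th power of
\[
\sum_{|\beta|=t}\binom t\beta^2\binom{2t}{2\beta}^{-1}
=\binom{2t}t^{-1}\sum_{|\beta|=t}\prod_i\binom{2\beta_i}{\beta_i}
=\binom{2t}t^{-1}(-4)^t\binom{-n/2}{t}.
\]
The last step takes the coefficient of $z^t$ in $(1-4z)^{-n/2}$. Since $\binom{2t}t\equiv(-1)^t$ and $4^t\equiv1\pmod p$, the result follows. \QED

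\subsection{Cross characteristic}
From now on, $F$ is algebraically closed of characteristic $\ell\notin\{2,p\}$. Put $\Phi=q\B-\J$, and write $\Phi(Y)$ for the same matrix of a non-degenerate subspace $Y$. Let $\omega=\chi^n$ on $\Ff_q^*$, and define
\[
\Kl(c)=\sum_{t\ne0}\omega(t)\psi(tc+t^{-1}).
\]
In the next two matrices, $c$ runs over the non-zero squares and $c'$ over the non-squares. Let $\K_0$ have entries $\sum_{t\ne0}\omega(t)\psi(t(c+c'))$. Then $\K_0=\Phi(H)$ for even $n$, and $\K_0$ is a non-zero multiple of $(\chi(c+c'))$ for odd $n$. Let $\K_1$ have entries $\Kl(c+c')$, with one further row, labeled $\infty$, whose entries are all $\omega(-1)$.

\begin{Lemma}\label{oddsplit}
The matrix $q\B$ is equivalent to the direct sum of $a$ matrices equal to $\K_1$ or $\K_1^\top$, $b-\nu$ copies of $\K_0$, and one matrix $\Phi_*+\one w$. Here $\Phi_*$ is the direct sum of $\nu$ non-zero multiples of $\K_0$ and a non-zero multiple of $\Phi(V_0)$, and $w$ is a row vector which is a power of $q$ on each block. Omitting $\one w$ gives a matrix equivalent to $\Phi$.
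\end{Lemma}

\Proof Let $K_v(c)=\sum_{u\in U,\,Q(u)=c}\psi((u,v))$. For $v\ne0$ and $f\in\Gamma_v$, formula (\ref{inner}) gives
\[
(\A f)(c)=\sum_{c'}K_v(c+c')f(c')+f(\infty),\qquad (\A f)(\infty)=q^{d-1}\sum_{c'}f(c').
\]
Detect the condition $Q(u)=c$ with additive characters, and complete the square. This gives
\[
qK_v(c)-q^d[v=0]=\gamma\sum_{t\ne0}\omega(t)\,\psi\Big(tc+\frac{Q(v)}{4t}\Big),
\]
where $\gamma=\sum_{u\in U}\psi(-Q(u))$ is a product of Gauss sums and so is non-zero.

If $v\ne0$ is singular, $q\B$ therefore acts on $\Gamma_v$ as $\gamma\K_0$. If $Q(v)=4s\ne0$, the right side is $\gamma\omega(s)\Kl(sc)$. After multiplying the labels by $s$ and rescaling, $q\B$ acts as $\K_1$ if $s$ is a square, and as $\K_1^\top$ otherwise. In these cases $\J$ acts as zero.

On $\Gamma_0$, the matrix $\Phi$ acts as $\gamma\K_0\oplus q\Phi(U)$. Indeed, by (\ref{inner}), a point $\p(0,c)$ is perpendicular to exactly a $q$-th part of each orbit $\{\R(u,t)\}_t$, and a point $\R(u,0)$ to exactly a $q$-th part of each orbit $\{\p(u',c)\}_{u'}$. So the mixed terms vanish. The matrix $\J$ acts on $\Gamma_0$ as $\one w$, where $w$ lists the orbit lengths. Now repeat the argument on $U$. \QED

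To find the rank of $\K_1$, we relate it to Fourier transforms on the two kinds of line. The transform $\Psi$ used below is the classical one defining the Bessel functions of $\mathrm{GL}(2,q)$; see \cite{ps}.

Let $K$ be $\Ff_q\times\Ff_q$ or $\Ff_{q^2}$, and put $\varepsilon_K=1$ or $-1$, respectively. Write $\bar x$, $\Tr$ and $\Nm$ for conjugation, trace and norm. With $Q=\Nm$, the algebra $K$ is a hyperbolic or an elliptic line. Its group $C_K$ of elements of norm $1$ is cyclic of order $q-\varepsilon_K$.

For $j=\pm$, let $\cS_K^j$ be the space of functions $\varphi$ on $K$ that are supported on the vectors of type $j$ and satisfy $\varphi(tx)=\omega(t)\varphi(x)$ for $t\in\Ff_q^*$. Let $\cT_K^j$ be the subspace fixed by conjugation. Put
\[
\hat\varphi(y)=\sum_x\varphi(x)\psi(\Tr(x\bar y)),
\]
and let $\cF_K:\cS_K^-\to\cS_K^+$ send $\varphi$ to the restriction of $\hat\varphi$ to type $+$. This map commutes with $C_K$ and with conjugation. For even $n$ its matrix is $\Phi(K)$. For odd $n$ its matrix is a non-zero multiple of $(\chi((x,y)))$, and so has rank $\sigma_{\varepsilon_K}$. Let $t_K$ be the rank of $\cF_K$ on $\cT_K^-$.

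If $\omega(-1)=1$, the $C_K$-invariant elements of $\cS_K^j$ are the multiples of $\zeta_j\circ\Nm$. Here $\zeta_j$ is a non-zero function on $\{c\mid\chi(c)=j\}$ with $\zeta_j(t^2c)=\omega(t)\zeta_j(c)$. If $\omega(-1)=-1$ there is no such function, and we put $\zeta_j=0$.

\begin{Lemma}\label{bessel}
The number $\iota=[\cF_K(\zeta_-\circ\Nm)\ne0]$ is the same for both algebras $K$, and
\[
\rank\K_1=t_{\Ff_q\times\Ff_q}+t_{\Ff_{q^2}}-\iota .
\]
\end{Lemma}

\Proof For $\varphi\in\cS_K^j$ and $\chi(c)=j$, put
\[
(\Psi\varphi)(c)=\sum_{\Nm x=c}\varphi(x)\psi(\Tr x).
\]
If $j=+$, put also $(\Psi\varphi)(\infty)=\varepsilon_K\varphi(-1)$. We first show that
\begin{equation}\label{intertwine}
\K_1\Psi\varphi=\varepsilon_K\Psi\cF_K\varphi\qquad(\varphi\in\cS_K^-).
\end{equation}
We use the identities $\Tr x+t\Nm x+t^{-1}=\Nm(tx+1)/t$ and
\[
\sum_{y\in K}\psi\big(-t\Nm y+\Tr(z\bar y)\big)=\varepsilon_Kq\,\psi(\Nm z/t)\qquad(t\ne0).
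\]
Replacing $x$ by $x/t$, we get
\[
(\K_1\Psi\varphi)(c)=\sum_{t\ne0}\psi(tc)\sum_x\varphi(x)\,\psi\Big(\frac{\Nm(x+1)}t\Big)
=\frac{\varepsilon_K}q\sum_{t\ne0}\sum_y\psi\big(t(c-\Nm y)\big)\psi(\Tr y)\hat\varphi(y).
\]
The missing term $t=0$ is a multiple of $\varphi(-1)=0$. Including it, we obtain $\varepsilon_K(\Psi\cF_K\varphi)(c)$. At $\infty$, both sides of (\ref{intertwine}) equal $\omega(-1)\hat\varphi(1)=\hat\varphi(-1)$.

Now consider $\Psi$ on the direct sum $\cT^j$ of the two spaces $\cT_K^j$. To a pair $(\varphi_K)\in\cT^j$ attach the function
\[
f(c,s)=\sum_K\ \sum_{\Nm x=c,\ \Tr x=s}\varphi_K(x)\qquad(\chi(c)=j,\ s\in\Ff_q).
\]
It satisfies $f(t^2c,ts)=\omega(t)f(c,s)$. If $s^2\ne4c$, the sum has two conjugate terms, both from the same $K$. If $s^2=4c$, which forces $j=+$, it has the term $x=s/2$ from each $K$. As $\ell\ne2$, the pair is determined by $f$ and, when $j=+$, by the value $\sum_K\varepsilon_K\varphi_K(-1)$ of $\Psi$ at $\infty$. These data may be chosen freely.

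Let $\tilde f(c,t)=\sum_sf(c,s)\psi(st)$. The value of $\Psi$ at $c$ is $\tilde f(c,1)$, and $\tilde f(c,t)=\omega(t)\tilde f(t^2c,1)$ for $t\ne0$. By Fourier inversion, $\tilde f(\cdot,1)$ can be prescribed arbitrarily, and it vanishes exactly when $f$ does not depend on $s$. So $\Psi$ is surjective on $\cT^j$, and its kernel is spanned by $(\zeta_j\circ\Nm,\zeta_j\circ\Nm)$.

By (\ref{intertwine}), the map $\bigoplus\varepsilon_K\cF_K$ sends the kernel for $j=-$ into the kernel for $j=+$. Hence $\iota$ does not depend on $K$. Since $\ell\ne2$, we can choose $K$ with $\ell\nmid|C_K|$. For this $K$, the space $\cT_K^j$ is the direct sum of $\langle\zeta_j\circ\Nm\rangle$ and the functions with zero sum on each $C_K$-orbit, and $\cF_K$ respects this splitting. Discarding the first summand makes $\Psi$ bijective and lowers the rank of $\cF_K$ by $\iota$. \QED

\begin{Lemma}\label{rankK}
The rank of $\K_1$ is $k+1$ for even $n$, and $\lceil(\sigma_1+\sigma_{-1})/2\rceil$ for odd $n$.
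\end{Lemma}

\Proof Let $n$ be even. If $K$ is an even line, then $\Phi(K)=-\J$ and $t_K=1$. If $K$ is an odd line, then $\Phi(K)=q\Pi-\J$ and $\dim\cT_K^-=k+1$. This matrix multiplies constants by $q-(2k+1)=h$, and its kernel consists of constants. So $t_K=k+1-[\ell\mid h]$ and $\iota=1-[\ell\mid h]$. Lemma~\ref{bessel} gives $\rank\K_1=k+1$.

Let $n$ be odd. Then $2t_K=\sigma_{\varepsilon_K}+e_K$, where $e_K$ is the dimension of the $1$-eigenspace of conjugation on $\Ima\cF_K$ minus that of the $(-1)$-eigenspace. Write $C_K=C'\times C''$, where $C''$ is the Sylow $\ell$-subgroup (trivial if $\ell=0$).

The $C_K$-module $\cS_K^j$ is induced from the character $\omega$ of $\{\pm1\}$. So it has one component for each character $\theta$ of $C'$ with $\theta(-1)=\eta$. Each component is a free $FC''$-module of rank $1$, and is thus uniserial of odd length. Conjugation inverts $C_K$, so only the components with $\theta^2=1$ contribute to $e_K$. On such a component, conjugation acts on the successive composition factors with alternating signs. In particular, the top and the socle have the same sign. There are two cases.

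The character $\theta=1$ occurs only for $\eta=1$. The socle is then spanned by $\zeta_j\circ\Nm$, which has sign $+$ for both $j$. If the image of this component under $\cF_K$ is non-zero, its top and socle both have sign $+$, and it contributes $1$ to $e_K$.

The character $\theta$ of order $2$ has $\theta(-1)=\eta\varepsilon_K$, so it occurs only for $K=\Ff_q\times\Ff_q$. The socle is spanned by $(x_1,x_2)\mapsto\chi(x_1)$, which has sign $j$. A non-zero image has a top of sign $-$ and a socle of sign $+$, and it contributes $0$.

Hence $\iota\le e_K\le1$ for both $K$, and $e_K=\iota$ when $\ell\nmid|C_K|$. By Lemma~\ref{bessel}, $2\rank\K_1-\sigma_1-\sigma_{-1}$ is $0$ or $1$. \QED

\noindent{\bf Proof of Theorem~\ref{rankl}(ii) and (iii):} We use the following elementary rule for a matrix $\T$ and a row vector $w$. The difference $\rank(\T+\one w)-\rank\T$ is $1$ if $\one$ is outside the column space and $w$ is outside the row space of $\T$. It is $0$ if exactly one of them is outside. If both are inside and $\one=\T x$, it is $-[1+wx=0]$.

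Let $n$ be odd. By Lemma~\ref{oddsplit}, $\rank\Phi=a\rank\K_1+b\sigma_1$, and here $a=(q-1)b$. The point $V_0$ gives a zero row of $\Phi_*$, so $\one$ is not in the column space of $\Phi_*$. The vector $w$ is in the row space if and only if $\delta=0$. Thus $\rank\B=\rank\Phi+\delta$, and Lemma~\ref{rankK} gives (iii).

Let $n$ be even. The matrix $\Phi(L)$ has rank $1$ for an even line $L$, and rank $2k+1-[\ell\mid h]$ for an odd line. By Lemmas~\ref{oddsplit} and~\ref{rankK}, together with (\ref{ab}) and (\ref{mu}),
\[
\rank\Phi=k(a+2\lambda)+a+b+[\varepsilon=-1]-\lambda[\ell\mid h]=k\mu+\frac{q^n-1}{q^2-1}-\lambda[\ell\mid h].
\]

Suppose that $\ell\mid h$ and $\lambda\ge1$. Then $\Phi_*$ has a block coming from an odd line. Its row and column sums are zero, while its order $q-h$ is non-zero in $F$. So $\one$ and $w$ are outside the column and row spaces, and $\Delta=\lambda-1$. This is $b-1$ if $\eta=-1$. If $\eta=1$ it is $0$, as stated, because then $\varepsilon=-1$ and $\ell\nmid q^{m-1}+1$.

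Suppose next that $\ell\nmid h$. The rows and columns of $\B$ have sum $q^{m-1}(q^{m-1}-\varepsilon\eta)/2$, and those of $\Phi$ have sum $s=-\varepsilon\eta q^{m-1}h\ne0$. Apply the rule to $q\B=\Phi+\J$ with $x=s^{-1}\one$. We find
\begin{equation}\label{scalar}
1+wx=\frac{s+|\cP_-|}{s}=-\varepsilon\eta\, q\,\frac{q^{m-1}-\varepsilon\eta}{q-\eta},
\end{equation}
which gives the stated value of $\Delta$.

Finally, suppose that $\ell\mid h$ and $\lambda=0$, so that $\eta=\varepsilon=1$. Every block of $\Phi_*$ is then an all-one matrix times a power of $q$, up to sign. So $w$ is in the row space, and $\Phi_*x=\one$ has a solution over $\Zz[1/p]$. The value of $1+wx$ does not depend on the solution. In characteristic zero it is given by (\ref{scalar}), and reducing modulo $\ell$ completes the proof. \QED

The numbers in Theorem~\ref{rankl}(iii) can be expressed through the Jacobi sums $J(\theta)=\sum_{x\in K^*,\ \Tr x=1}\theta(x)$.

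\begin{Proposition}\label{jacobi}
Suppose that $\ell\nmid q^2-1$. Then $\delta=1$, and $2\sigma_{\varepsilon_K}$ is the number of characters $\theta:K^*\to F^*$ that extend $\chi$ and satisfy $J(\theta)\ne J(\theta^{-1})$. In particular, if $n$ is odd and $q$ is not a square, then
\[
\rank_{\mathbb Q}\B=\frac{(q-2)(q^{n-1}-1)}{2(q-1)}+1 .
\]
\end{Proposition}

\Proof The rows of $(\chi(c+c'))$ have sum zero, while the all-one row has sum $(q-1)/2\ne0$. So $\delta=1$.

Take $\omega=\chi$. The characters extending $\chi$ fall into pairs $\{\theta,\theta\cdot(\chi\circ\Nm)\}$. Choosing one from each pair and restricting to type $j$ gives a basis $\{\theta^j\}$ of $\cS_K^j$. Since $\theta(x)\chi(\Nm x)=\theta(\bar x)^{-1}$, the substitution $x\mapsto x/\bar y$ in $\hat\varphi(y)$ gives
\[
\cF_K\theta^-=\tfrac12\Big(\sum_t\chi(t)\psi(t)\Big)\big(J(\theta)-J(\theta^{-1})\big)\,\theta^+ .
\]
This proves the formula for $\sigma_{\varepsilon_K}$.

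In characteristic zero, $J(\theta)J(\theta^{-1})=q$ unless $\theta^2=1$. The exception concerns exactly one pair for $\Ff_q\times\Ff_q$ and none for $\Ff_{q^2}$. The sum $J(\theta)$ lies in the field of $(q^2-1)$-th roots of unity, in which $p$ is unramified. So $J(\theta)^2\ne q$ when $q$ is not a square. Then $\sigma_1=(q-3)/2$ and $\sigma_{-1}=(q+1)/2$, and Theorem~\ref{rankl}(iii) gives the rank. \QED

\begin{thebibliography}{99}

\bibitem{ad} S. Adriaensen and M. De Boeck, Association schemes and orthogonality graphs on anisotropic points of polar spaces, arXiv:2402.05055.

\bibitem{bhs} E. Bannai, S. Hao and S.-Y. Song, Character tables of the association schemes of finite orthogonal groups acting on the nonisotropic points, {\it J. Combin. Theory Ser. A} {\bf 54} (1990), 164--200.

\bibitem{bm} A. Blokhuis and G. E. Moorhouse, Some $p$-ranks related to orthogonal spaces, {\it J. Algebraic Combin.} {\bf 4} (1995), 295--316.

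\bibitem{dmm} S. Droms, K. E. Mellinger and C. Meyer, LDPC codes generated by conics in the classical projective plane, {\it Des. Codes Cryptogr.} {\bf 40} (2006), 343--356.

\bibitem{hn} J. I. Hall and H. N. Nguyen, On the permutation modules for orthogonal groups $O_m^\pm(3)$ acting on nonsingular points of their standard modules, arXiv:1001.2346.

\bibitem{ll} C. Liu and Y. Liu, Incidence matrices of finite quadratic spaces, arXiv:1303.3385.

\bibitem{ly} C. Liu and H. Yan, Incidence matrices of polarized projective spaces, arXiv:1304.6218.

\bibitem{mw} A. L. Madison and J. Wu, On binary codes from conics in $\PG(2,q)$, {\it European J. Combin.} {\bf 33} (2012), 33--48.

\bibitem{ps} I. Piatetski-Shapiro, {\it Complex Representations of $\mathrm{GL}(2,K)$ for Finite Fields $K$}, Contemp. Math. {\bf 16}, Amer. Math. Soc., 1983.

\bibitem{st} P. Sin and P. H. Tiep, Rank 3 permutation modules of the finite classical groups, {\it J. Algebra} {\bf 291} (2005), 551--606.

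\bibitem{swx} P. Sin, J. Wu and Q. Xiang, Dimensions of some binary codes arising from a conic in $\PG(2,q)$, {\it J. Combin. Theory Ser. A} {\bf 118} (2011), 853--878.

\bibitem{taylor} D. E. Taylor, {\it The Geometry of the Classical Groups}, Heldermann, Berlin, 1992.

\bibitem{won} M. J. Wonenburger, Transformations which are products of two involutions, {\it J. Math. Mech.} {\bf 16} (1966), 327--338.

\bibitem{wu} J. Wu, Proofs of two conjectures on the dimensions of binary codes, arXiv:1001.5077.

\bibitem{wup} J. Wu, Some $p$-ranks related to a conic in $\PG(2,q)$, arXiv:1002.1138.

\end{thebibliography}

\end{document}
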